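# Update, Wait, or Switch: Near-Optimal Freshness for Many Heterogeneous Sources in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Sun, Uysal-Biyikoglu, Yates, Koksal and Shroff determined when one source should send updates over a channel with random delay. When different sources share the channel, the best general guarantees have been constant factors. Even for unit-length packets with erasures and linear age cost, the known factor is 2.

We give an efficient polynomial-time approximation scheme. Each source may have its own delay distribution, erasure probability, transmission fee and age penalty of polynomial growth. For every $\varepsilon>0$, one linear program yields a policy within a factor $1+\varepsilon$ of the best causal policy. The size of the program is linear in the number of sources. Unless P = NP, the running time cannot also be polynomial in $1/\varepsilon$.

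## 1. Problem and results

### Model

There are $N$ sources and one channel. Whenever the channel is free, the scheduler may wait, and it then chooses a source for an *attempt*.

An attempt of source $i$ takes a fresh sample and costs a fee $c_i\ge0$. It occupies the channel without preemption for a time $Y_i\geq 0$, and it succeeds with probability $p_i>0$. Length and success may have any joint law with $\Pr(Y_i>0)>0$. Attempts are independent, and each outcome is revealed when the attempt ends.

The age $\Delta_i(t)$ is the time since the start of the last completed successful attempt of $i$, or $t$ if there is none. A causal, possibly randomized, policy $\pi$ has cost
$$
J(\pi)=\limsup_{t\to\infty}\frac1t\,\mathbb E\Big[\int_0^t\sum_i g_i(\Delta_i(s))\,ds+\text{fees paid before }t\Big].
$$
Let $\mathrm{OPT}=\inf_\pi J(\pi)$.

The penalties $g_i$ vanish at $0$ and are positive elsewhere. For fixed constants $0<a\le b$, they satisfy
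$$
\lambda^a g_i(x)\le g_i(\lambda x)\le\lambda^b g_i(x)\qquad(\lambda\ge1).\tag{1}
$$
Put $g=\sum_i g_i$ and $\Gamma(y)=\int_0^y g$. We assume $\mathbb E[Y_i\,g(Y_i)]<\infty$.

In the *slotted model*, the $Y_i$ are positive integers and waits are integers. An instance is *explicit* if its laws are finite lists of rationals, its fees are rational, and its penalties are polynomials with nonnegative rational coefficients. All numbers are written in binary.

### Previous results

The following are the best guarantees I know of.

| Setting | Guarantee |
|---|---|
| One source | Exact optimum [1, 2] |
| Identical sources | Oldest-first is optimal; waits by dynamic programming [3] |
| Unit lengths, no erasures, linear penalties | Approximation scheme [4] |
| Unequal deterministic lengths, no erasures, linear penalties | Factor 3 [5] |
| Unit lengths, unequal erasure probabilities, linear penalties | Factor 2 [6] |
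| Unequal random lengths, linear penalties | Constant factors in related models [7, 8]; an index heuristic [9] |
| Unequal nonlinear penalties | An index policy, without a general ratio [10] |

References [4, 5] study *data broadcast*. Its objective is the same weighted sum of squared gaps between transmissions, plus fees. Whittle's index policy also has asymptotic optimality results in many-user limits [11], but these give no ratio for a given instance.

### New results

**Theorem 1.** Fix $a,b$. There is a computable function $F$ such that the following holds for every $\varepsilon>0$ and every instance, continuous or slotted.

1. One linear program with at most $F(\varepsilon)N$ variables and constraints yields a causal policy with $J\le(1+\varepsilon)\mathrm{OPT}$. It also yields an estimate of $\mathrm{OPT}$ within a factor $1+\varepsilon$.
2. For explicit instances, the construction takes time $F(\varepsilon)\cdot\mathrm{poly}(\text{input length})$. The same bound holds for the number of arithmetic operations and random draws that the policy uses per action.

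No bound is imposed on the ratios between weights, delays or success probabilities. In particular, the factor 2 of [6] becomes $1+\varepsilon$. With randomized schedules, so does the single-channel factor 3 of [5].

The next statement is a short consequence of a hardness theorem in [12].

**Proposition 2.** Unless P = NP, $\mathrm{OPT}$ cannot be approximated within $1+\varepsilon$ in time polynomial in the input length and $1/\varepsilon$. This holds in the slotted model with unit lengths, linear penalties, no erasures and no fees.

The function $F$ is enormous, so Theorem 1 settles approximability without giving a practical scheduler. It does not cover exponential or bounded penalties, or the Markov delays and hard rate constraint that [1] allows for one source.

### Outline and credit

Sections 2–4 remove heavy tails and reduce to boundedly many kinds of source, which may still live on arbitrarily many time scales. Section 5 replaces the important sources by boundedly many memoryless groups. Section 6 describes their joint control by nested decision trees, one layer for each cluster of time scales. Sections 7 and 8 show that the resulting linear program bounds every policy and can itself be executed.

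Separating important items from numerous small ones follows [4]. Bounded decision trees for adaptive problems come from work on stochastic knapsack [13]. The background process in Section 3 is a version of the randomized policy of [6].

### Conventions

By weakening (1), assume that $a\le1$ and that $b$ is an integer. Take $\varepsilon$ small. Constants in $O(\cdot)$ depend only on $a,b$. Write
$$x\lesssim y\quad\text{for}\quad x\le(1+O(\varepsilon))y+O(\varepsilon).$$
Parameters are chosen in the order
$$\varepsilon,\ \beta,\ K,\ L,\ \gamma,\ \eta,\ \zeta,\ n,\ \delta,\ Q,\ W,\ R,\ A,\ \delta'.$$
Each is bounded above and away from zero in terms of $\varepsilon,a,b$. The parameters $L,\gamma,\eta,\zeta,Q,A$ are powers of two.

## 2. Normalization

Since $u+x\ge(x/y)(u+y)$ for $u\geq0$ and $0\le x\le y$, condition (1) gives
$$
y\,g_i(u+y)\le(b+1)\int_0^y g_i(u+x)\,dx.\tag{2}
$$
In particular, $\Gamma(y)\le yg(y)\le(b+1)\Gamma(y)$.

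Let $N_i(t)$ count the attempts of $i$ started before time $t$. Its expectation grows at most linearly, because $\mathbb EN_i(t)\cdot\mathbb E\min(Y_i,1)\le t+1$. For $\phi(y)=y$ or $\phi=\Gamma$, and any $u>0$, the last attempt started before $t$ satisfies
$$\mathbb E\phi(Y_{\rm last})\le u+\sum_i\mathbb EN_i(t)\,\mathbb E[\phi(Y_i);\phi(Y_i)>u].$$
Hence $\mathbb E\phi(Y_{\rm last})=o(t)$, and this attempt can be ignored in time averages.

**Lemma 1.** After rescaling time and cost by powers of two, we can find powers of two $T_i\ge1$ such that, with
$$
r_i=\frac1{p_iT_i},\qquad \rho_i=g_i(T_i)+r_i\big(\mathbb EY_i+\mathbb E[Y_ig(Y_i)]+c_i\big),
$$
we have $\sum_i\rho_i\le C_0:=2+2^b$, $g(1)\ge1$ and $\mathrm{OPT}=\Omega(1)$.

*Proof.* Define
$$
\Psi(B)=\sum_i\min_{T\in2^{\mathbb Z}}\Big[g_i(T)+\frac{B\,\mathbb EY_i+\mathbb E[Y_ig(Y_i)]+c_i}{p_iT}\Big].
$$
Take a policy of finite cost $J$, and a sequence of horizons along which $\mathbb EN_i(t)/t\to x_i$. During an attempt, every age is at least the time since that attempt began. Wald's identity therefore gives
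$$\sum_i x_i\mathbb EY_i\le1,\qquad\sum_i x_i(\mathbb E\Gamma(Y_i)+c_i)\le J.$$

Each success keeps $\Delta_i\le y$ for at most time $y$. So source $i$ has average penalty at least $g_i(y)(1-p_ix_iy)$ for every $y$. It follows that $x_i>0$ and $\sum_i g_i(1/(2p_ix_i))\le2J$. Choosing $T\in[1/(p_ix_i),2/(p_ix_i))$ shows that
$$\Psi(B)\le B+O(\mathrm{OPT}).$$

The ratio $\Psi(B)/B$ decreases from $\infty$ to $0$. Let $B$ be the least power of two with $\Psi(B)\le2B$. Then $\Psi(B/2)>B$, so $B=O(\mathrm{OPT})$.

Let $\tau$ be the least power of two with $g(\tau)\ge B$, so that $g(\tau)\le2^bB$. Use $B$ as the unit of cost rate and $\tau$ as the unit of time. Let $T_i$ be the minimizer in $\Psi(B)$, raised to $1$ if it is smaller. Raising these values adds at most $g(1)\le2^b$ to the sum. ∎

For explicit instances, all exponents that must be examined are polynomially bounded, so this step takes polynomial time. We call $T_i$ the *scale* of source $i$ and $\rho_i$ its *share*.

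## 3. Removing long delays and large ages

Put $C_\varepsilon=(1+1/\varepsilon)^b$. Distinguishing $y\le\varepsilon x$ from $y>\varepsilon x$ gives
$$
g_i(x+y)\le(1+\varepsilon)^bg_i(x)+C_\varepsilon g_i(y).\tag{3}
$$
Choose $\beta,K,L$ with
$$C_\varepsilon\beta^a\le\varepsilon,\qquad C_\varepsilon\beta^{-b}\le\varepsilon K^a,\qquad L^a\ge K^2/\beta,$$
and put $M=C_0L^b$. An attempt is *long* if its length exceeds $L$.

The *truncated instance* $\mathcal I_1$ keeps the success indicators. Its lengths, fees and penalties are
$$
\hat Y_i=Y_i\mathbf 1[Y_i\le L],\qquad \hat c_i=c_i+\mathbb E[\Gamma(Y_i);Y_i>L],\qquad f_i(x)=g_i(\min(x,LT_i)).
$$
Thus $f_i\le L^b\rho_i$ and $\sum_i f_i\le M$.

An *episode* is a causal policy that stops after a finite expected number of actions. An action is an attempt or a wait of length at most $L$. Within an episode, each age is $\infty$ until that source's first delivery. We write $D>0$ for the expected duration. The *value* of the episode is its expected total cost divided by $D$.

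**Lemma 2.**

(a) An episode for $\mathcal I_1$ of value $v$ yields a policy for the original instance with $J\lesssim v$.

(b) There are episodes for $\mathcal I_1$ with arbitrarily large $D$ and value $\lesssim\mathrm{OPT}$.

*Proof of (a).* Repeat the episode independently, reporting long attempts to it as having length zero. Call its actions the *foreground*. The *foreground clock* measures the real time spent in these actions.

On this clock, run an independent Poisson process of rate $\beta r_i$ for each source $i$. After each foreground action, perform one *background* attempt for each point that fell in that action, in order. The foreground ignores their outcomes. We may attach each outcome to its point in advance. In Steps 1–3 we condition on the whole foreground, which is independent of these points.

*Step 1: background work.* Let
$$\Pi=\sum_i\beta r_i\,\mathrm{Law}(Y_i),\qquad d_i=\int yg_i(y)\,d\Pi.$$
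Both $\int y\,d\Pi$ and $\sum_i d_i$ are $O(\beta)$. Let $Z(x)$ be the total length attached to an interval of length $x$. We claim that
$$
\mathbb Eg_i(Z(x))=O(\beta^ag_i(x)+d_i).\tag{4}
$$
Write $Z=Z_1+Z_2$, where $Z_1$ collects the lengths that are at most $x$.

Every cumulant of $Z_1/x$ is at most $\int y\,d\Pi$. Hence $\mathbb E(Z_1/x)^b=O(\beta)$, and $\mathbb E(Z_1/x)^a=O(\beta^a)$ by Jensen's inequality. Now use $g_i(\lambda x)\le(\lambda^a+\lambda^b)g_i(x)$.

The sum $Z_2$ has a Poisson number $m$ of terms, with mean $O(\beta)$. We have $g_i(Z_2)\le m^b\sum g_i(\text{term})$. The expectation of this bound is $O(x\int_{y>x}g_i\,d\Pi)=O(d_i)$. This proves (4).

*Step 2: two bounds on the age.* Consider the start of a foreground action. Let $X$ be the distance on the foreground clock back to the last successful background point of $i$, or to time zero if there is none. It is dominated by an exponential variable of mean $T_i/\beta$.

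The age of $i$ is at most $X+Y^*+Z'$. Here $Y^*$ has the law of $Y_i$ given success, and $Z'$ is dominated by $Z(X)$ given $X$. Moreover,
$$\mathbb Eg_i(Y^*)\le g_i(T_i/\beta)+\frac{\beta}{T_i}\mathbb E[Y^*g_i(Y^*)]\le\beta^{-b}g_i(T_i)+d_i.$$
By (3) and (4), at time $x$ into any foreground action,
$$
\mathbb Eg_i(\Delta_i)\le(1+O(\varepsilon))g_i(x)+O\big(\varepsilon K^ag_i(T_i)+C_\varepsilon d_i\big).\tag{5}
$$
If the last foreground update of $i$ has age $u$ on the foreground clock, then $\Delta_i\le u+Z(u)$. So we also have
$$
\mathbb Eg_i(\Delta_i)\le(1+O(\varepsilon))g_i(u)+O(C_\varepsilon d_i).\tag{6}
$$
Note that $\sum_iC_\varepsilon d_i=O(\varepsilon)$.

*Step 3: cost during background attempts.* Consider a foreground action of length $y$ with initial ages $\Delta_i$. The batch after it has length $Z=Z(y)$, independent of those ages. Its expected fees are $O(\beta y)$, and its penalty is at most
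$$2^b\Big(Z\sum_ig_i(\Delta_i+y)+Zg(Z)\Big).$$
We have $\mathbb EZ=O(\beta y)$. The Mecke formula for Poisson processes and (4) give
$$\mathbb E[Zg(Z)]=y\int z\,\mathbb Eg(z+Z)\,\Pi(dz)=O\big(\beta y(1+g(y))\big).$$
By (2), the expected cost of the batch is $O(\beta)$ times the sum of $y$ and the expected penalty during the foreground action.

*Step 4: summation.* Let the *short clock* be the clock of $\mathcal I_1$, and let $\hat\Delta_i$ be the age in the current episode. Run whole episodes until the short clock passes $t$. These cover the real interval $[0,t]$.

Let $\Lambda$ be the total real length of their long attempts. By (2) and $g(L)\ge L^a$,
$$\mathbb E\Lambda=O(L^{-a})\cdot\mathbb E[\text{fees in }\mathcal I_1].\tag{7}$$
For each source $i$, divide the instants of the short clock into three cases.

- **$\hat\Delta_i>KT_i$.** In (5), both $g_i(x)$ and $K^ag_i(T_i)$ are at most $f_i(\hat\Delta_i)$. The expected penalty is at most $(1+O(\varepsilon))f_i(\hat\Delta_i)+O(C_\varepsilon d_i)$.
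- **$\hat\Delta_i\le KT_i$, and the long attempts in the last $KT_i$ short-clock units have total length at most $\beta T_i$.** Apply (6) with $u\le\hat\Delta_i+\beta T_i$, and then (3). The same bound holds with an extra $O(\varepsilon\rho_i)$.
- **All other instants.** They have measure at most $K\Lambda/\beta$, by Markov's inequality. By (5), the first bound holds with an extra $O(\varepsilon K^a\rho_i)$.

By (5), a long attempt of length $Y$ incurs expected penalty at most $(1+O(\varepsilon))\Gamma(Y)+O(\varepsilon K^aY)$. The term $\Gamma(Y)$ is paid for in expectation by $\hat c_i$.

The remaining terms involving $\Lambda$ total $O(\varepsilon K^2\Lambda/\beta)$. By (7), their expectation is an $O(\varepsilon)$ fraction of the expected fees. Adding Step 3, and applying Wald's identity and the elementary renewal theorem, gives $J\lesssim v$.

*Proof of (b).* Applying (5) and Step 3 to a foreground of unit waits shows that $\mathrm{OPT}=O(K^a)$.

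Take a policy with $J\le\mathrm{OPT}+\varepsilon$. Simulate on $\mathcal I_1$ the actions that it starts before real time $t$, cutting its last wait at $t$. Draw each original length from its conditional law given the observed outcome. This defines an episode.

Up to $o(t)$, the added fees are covered by the real penalty during long attempts. At all other times the truncated penalty is at most the real one, except during the first $L\max_iT_i$ units of the short clock. So the expected cost is at most $Jt+o(t)$. By (7),
$$D\ge t-O(L^{-a}J)t-o(t)\ge(1-O(\varepsilon))t.$$
Let $t$ be large. ∎

## 4. Reducing to boundedly many kinds

Choose $\gamma\le\varepsilon/M$ so small that
$$f_i(x+2\gamma T_i)\le f_i(x)+\varepsilon\rho_i\quad\text{for all }i,x.\tag{8}$$
This is possible because the case distinction behind (3) bounds the left side by $(1+\sqrt\gamma)^bf_i(x)+(4\sqrt\gamma)^a\rho_i$.

Let $S_i$ count the successes of source $i$. An episode is *tame* if $D\ge\max_iT_i$ and $\mathbb ES_i=O(D/(\gamma T_i))$ for every $i$.

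The episodes of Lemma 2(b) can be made tame. Suppose an attempt of $i$ would start less than $\gamma T_i$ after the start of its last real successful attempt. Simulate the outcome instead, and wait for the simulated length. Ages increase by at most $\gamma T_i$, so the value increases by $O(\varepsilon)$. For large $D$ we then have $\mathbb ES_i\le2D/(\gamma T_i)$.

**Lemma 3.** Fix a sequence of actions and their success indicators. For penalties bounded by $L^b\rho_i$, the total penalty is $3M$-Lipschitz in the $\ell_1$ norm of the vector of action lengths.

*Proof.* Let the successful attempts of $i$ start at times $s_m$ and end at times $t_m$. Use the final time as the last $t_{m}$. For a penalty $f$, the total for this source is
$$t_1f(\infty)+\sum_m\int_{t_m-s_m}^{t_{m+1}-s_m}f.$$
Changing one length by $d$ moves at most three of the limits, counting $t_1$, each by $d$. ∎

Put $\ell_i=p_i\rho_iT_i$. Both $\mathbb E\hat Y_i$ and $\hat c_i$ are at most $\ell_i$. Choose $\eta\le\varepsilon\gamma^2/M$ and $\zeta\le\eta^2/L^3$. The *rounded instance* $\mathcal I_2$ keeps the success indicators and makes the following changes.

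- Round $\hat Y_i$ randomly and without bias to an adjacent multiple of $\eta$. Then lower the probability of each positive length to a multiple of $\zeta\ell_i$, moving the excess to length zero.
- Round the fee down to a multiple of $\zeta\ell_i$.
- Replace $f_i$ by its lower step approximation on the grid $\gamma T_i\mathbb Z$. Round each step height down to a multiple of $\zeta\rho_i$.
- Allow only waits that are multiples of $\eta$.

Source $i$ now has
$$
\Pr(\text{length}=y)=\ell_i\sigma(y)\ \ (y>0),\qquad \text{fee}=\ell_i\chi,\qquad \text{penalty}=\rho_i\sum_{l=1}^{L/\gamma}w_l\mathbf 1[\Delta_i>l\gamma T_i].
$$
Its *kind* is $(\sigma,\chi,w)$. All entries are multiples of $\zeta$, and
$$|\sigma|:=\sum_y\sigma(y)\le1/\eta,\qquad\chi\le1,\qquad\sum_lw_l\le L^b.$$
So the number of kinds is bounded in terms of $\varepsilon$.

**Lemma 4.** A tame episode of value $v$ for either $\mathcal I_1$ or $\mathcal I_2$ yields a tame episode of value $\lesssim v$ for the other. The successes are unchanged, and $D$ changes by a factor $1\pm O(\varepsilon)$.

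*Proof.* Simulate the given episode using the coupling above. When passing to $\mathcal I_2$, also round its waits without bias. Let $y_m$ be the lengths it sees, let $y'_m$ be the actual lengths, and put $\xi_m=y'_m-y_m$.

Given the past, an attempt of $i$ has $|\mathbb E\xi_m|\le\eta\ell_i$ and $\mathbb E\xi_m^2\le2\eta\ell_i$. A wait has $\mathbb E\xi_m=0$ and $\mathbb E\xi_m^2\le\eta y_m$. By tameness, the expected sum of these bounds over the episode is $O(\eta D/\gamma)$.

Set $X_0=0$, and let $X_m$ be the projection of $X_{m-1}+\xi_m$ onto $[-\gamma,\gamma]$. The length $y''_m=y_m+X_m-X_{m-1}$ lies between $y_m$ and $y'_m$. Also,
$$2\gamma|y'_m-y''_m|\le(X_{m-1}+\xi_m)^2-X_m^2.$$
Summing and taking expectations gives
$$\mathbb E\sum_m|y'_m-y''_m|=O(\eta D/\gamma^2)=O(\varepsilon D/M).$$
By Lemma 3, replacing $y'$ by $y''$ changes the expected penalty by $O(\varepsilon D)$.

The partial sums of $y''$ and $y$ differ by at most $\gamma$. Hence $\Delta''_i(t+\gamma)\le\Delta_i(t)+2\gamma$. By (8), the expected penalty under $y''$ exceeds that under $y$ by at most $O(\varepsilon D)+\gamma M$.

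Finally, the penalty functions of the two instances differ by $O(\varepsilon\rho_i)$ pointwise, and the expected fees differ by $O(\zeta D/\gamma)$. ∎

## 5. Groups, levels and queues

From now on we work in $\mathcal I_2$. We will discard sources of total share $O(\varepsilon/L^b)$. This is harmless in both directions. An episode can replace their attempts by simulated waits, and never serving them adds only $O(\varepsilon)$ to its value.

### Cells and groups

A *cell* consists of all sources with a given kind and scale.

For any function $\phi$ with $0<\phi(x)<x$, the intervals $[\phi^{r+1}(1),\phi^r(1))$ between successive iterates are disjoint. Among the first $\lceil M/\varepsilon\rceil$ of them there is one, $[\delta',\delta)$, such that the cells whose shares lie in it have total share at most $\varepsilon/L^b$. Discard these cells. By the choice of $\phi$, we may make $\delta'$ as small as we wish in terms of $\delta$.

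Cells of share at least $\delta$ are *major*, and there are at most $C_0/\delta$ of them. Cells of share less than $\delta'$ are *minor*.

Let $n=\lceil M^2L/(\gamma\varepsilon^2)\rceil$. Split each major cell, of share $\rho$, into *groups*.

- Each source with $\rho_i\ge\rho/n^2$ forms a *singleton* group, with $n_G=1$.
- The other sources form one *pool*, with $n_G=n$, if their total share is at least $\rho/n$. Otherwise they are discarded.

For a group $G$ with share $\rho_G$ and scale $T_G$, put
$$\alpha_i=\rho_i/\rho_G\le1/n_G,\qquad s_G=\rho_GT_G|\sigma|.$$
An attempt of $i\in G$ has positive length with probability $p_i\alpha_is_G$.

### Levels

Sort the number $1$ together with the scales of the major cells. There are at most $C_0/\delta$ consecutive ratios. For any increasing sequence $W_0<W_1<\cdots$, one of the first $\lfloor C_0/\delta\rfloor+1$ intervals $(W_r,W_{r+1}]$ contains none of these ratios.

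Cutting at the ratios above that interval gives clusters $[t_j^-,t_j^+]$, for $0\le j\le k\le C_0/\delta$, with
$$t_0^-=1,\qquad t_j^+/t_j^-\le W,\qquad t_{j+1}^-/t_j^+\ge A^3.$$
Here $W=W_r^{\lceil C_0/\delta\rceil}$. By the choice of the sequence, $A$ may be as large as we wish in terms of $\delta$ and $W$. Both $W$ and $A$ remain bounded in terms of $\delta$, so $\delta'$ can be chosen after them.

We write $O_*(\cdot)$ when the constant may depend on the parameters that precede $A$. We take $A\geq Q$ large enough that every $O_*(1/A)$ error below is as small as required.

A group has *level* $j$ if its scale lies in cluster $j$. Define
$$
H_j=Qt_j^+,\qquad h_j=t_{j+1}^-/A\ \ (j<k),\qquad h_k=A\max(H_k,\max_iT_i).
$$
Each term of the sequence $H_0,h_0,H_1,h_1,\dots,H_k,h_k$ divides the next. Partition time into *$j$-frames* of length $H_j$ and *$j$-blocks* of length $h_j$. A $0$-frame is called a *round*.

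### Bands and queues

*Band $j$* consists of the sources in minor cells with $AH_j\le T_i\le h_j/A$. The other minor cells occupy at most $(k+1)\log_2(A^3QW)$ scales. Choose $\delta'\le1/A$ so small that their total share is at most $\varepsilon/L^b$, and discard them.

A remaining source with $\sigma=0$ and $T_i\ge AH_0$ is *free*. Its attempts take no time. Remove the free sources from their groups or bands and put them in band $k$. Every group of positive level now has $|\sigma|\ge\zeta$.

The non-free sources of one kind in one band form a *queue*. For them, put $s_i=\rho_iT_i|\sigma|$. The number $q$ of queues is bounded in terms of $\delta$ and the number of kinds. Using this bound, choose $Q\ge(q+1)LM/\varepsilon$.

### Marks

In a singleton group, an attempt is *marked* if it succeeds.

In a pool, we mark an attempt of $i$ with probability $p_i\alpha_in$, using auxiliary coins. If $n\le s_G$, mark each positive-length attempt with probability $n/s_G$. Otherwise, mark all positive-length attempts and the appropriate fraction of zero-length attempts.

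Let $N_G(t,y)$ count the marked attempts of $G$ that lie inside $[t-y,t]$. The *mark penalty* of $G$ at time $t$ is
$$\rho_G\sum_lw_l\Big(1-\frac{N_G(t,l\gamma T_G)}{n_G}\Big)^+.$$
To serve a group *cyclically* means to visit its members in a fixed cyclic order, advancing after each success.

**Lemma 5.** In a tame episode, the expected total mark penalty exceeds the expected true penalty of the groups by at most $O(\varepsilon D)$. If all groups are served cyclically, the two differ by $O(\varepsilon D)$.

*Proof.* The penalties coincide for singletons.

For a pool, fix $y=l\gamma T_G$. Let $V_t$ be the sum of $\alpha_i$ over successful attempts inside $[t-y,t]$. The members with age greater than $y$ have total $\alpha$-weight at least $(1-V_t)^+$. Under cyclic service equality holds, because no member is repeated until all have been served.

Let $X_t$ be the sum of $\alpha_i\mathbf 1[\text{success}]-\mathbf 1[\text{mark}]/n$ over the attempts of $G$ *started* in $[t-y,t]$. At most one of these is unfinished, so
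$$|V_t-N_G(t,y)/n|\le|X_t|+1/n.$$
The summands are martingale differences with conditional second moment at most $2p_i\alpha_i/n$. Hence
$$\int_0^\infty\mathbb EX_t^2\,dt\le\frac{2y}{n}\sum_{i\in G}\alpha_i\mathbb ES_i=O\Big(\frac{LD}{\gamma n}\Big).$$
By Cauchy–Schwarz, the expected integral of $|X_t|$ over the episode is $O(\varepsilon D/M)$. Multiply by $\rho_Gw_l$ and sum. ∎

### Moves

An attempt of a source in a group or queue is *visible* if it has positive length, or if it is a marked attempt of a level-0 group.

A *move* is a visible attempt or a wait of length $\eta$. Its *label* is its group, its queue, or "wait". Its *outcome* is its length and, for a level-0 group, whether it is marked.

The rounding and marking rules give the following key property.

> Conditional on being visible, an attempt has an outcome law $P_e$ that depends only on its label $e$.

An attempt of $i\in G$ is visible with probability $p_i\alpha_iv_G$ for a number $v_G$. At positive levels, $v_G=s_G$. At level 0, $v_G=\max(s_G,n)$ for a pool and $v_G\ge1$ for a singleton. In every case $T_G/v_G=O_*(1)$.

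Between any two stopping times, Wald's identity gives
$$
\begin{aligned}
\mathbb E[\text{moves of }G]&=v_G\sum_{i\in G}\alpha_i\mathbb ES_i,\\
\mathbb E[\text{marks of }G]&=(n_G/v_G)\,\mathbb E[\text{moves of }G],\\
\mathbb E[\text{fees of }G]&=(\rho_GT_G\chi/v_G)\,\mathbb E[\text{moves of }G],\\
\mathbb E[\text{visible attempts of }i]&=s_i\,\mathbb ES_i\qquad(i\text{ in a queue}).
\end{aligned}\tag{9}
$$

Let $j\ge1$. A $(j-1)$-block contains at most $h_{j-1}/\eta$ positive-length attempts. A level-$j$ group has $s_G\ge\delta\zeta t_j^-/n^2$. By (9), given any history, the expected number of level-$j$ marks in the rest of the block is $O_*(1/A)$.

Apply this bound at the start of the block and again after the first mark. The number $U$ of level-$j$ marks in the block satisfies
$$
\mathbb EU=O_*(A^{-1}),\qquad\mathbb E(U-1)^+=O_*(A^{-2}).\tag{10}
$$
A $j$-frame contains at most $QWA=O_*(A)$ such blocks.

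## 6. The linear program

**Records.** In a round, moves are made until the elapsed time reaches $H_0-(q+1)L$ or $R$ moves have been made. The constant $R$ is chosen in Section 7. The rest of the round is *slack*, and it lasts at least $qL$.

The *record* of a round is its sequence of labels and outcomes. Its *record cost* is the mark penalty of the level-0 groups, integrated over the round and computed from that round's marks alone.

For $j\ge1$, a record of a $j$-frame is a word with one letter for each $(j-1)$-block. A letter is a level-$j$ group or $\varnothing$. The record cost is the mark penalty of the level-$j$ groups, integrated over the frame. It is computed as if each letter $G$ were one marked attempt filling its block, with no other marks.

**Polytopes.** We define sets $\mathcal F_j$ for frames and $\mathcal B_j$ for blocks. A point $z$ has a cost-rate coordinate $z_0$ and a move-rate coordinate $z_e$ for each group or queue $e$.

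*The set $\mathcal F_0$.* Take any randomized rule that chooses the next label from the record so far, with outcomes drawn from the laws $P_e$. Let $H_0z_e$ be the expected number of moves labelled $e$. Let $H_0z_0$ be the expected record cost plus the fees of all groups, as given by (9).

*The set $\mathcal B_j$.* Take $z\in\mathcal F_j$ and rates $0\le x_i\le1/(\gamma T_i)$ for the sources of band $j$. Require
$$
\sum_{i\in e}s_ix_i\le z_e\quad\text{for each queue }e\text{ of band }j.\tag{11}
$$
For each source of the band, add to $z_0$ any number between
$$\psi_i(x_i):=\rho_i\Big[\chi T_ix_i+\sum_lw_l(1-l\gamma T_ix_i)^+\Big]$$
and $\rho_i(L^b+1/\gamma)$.

*The set $\mathcal F_j$ for $j\ge1$.* Take a law $\mu$ on records. For each proper prefix $\nu$ of positive probability, including the empty prefix, take a point $z^\nu\in\mathcal B_{j-1}$. Require
$$
\mu(\text{next letter is }G\mid\nu)\le h_{j-1}\frac{n_G}{s_G}z^\nu_G\quad\text{for each level-}j\text{ group }G.\tag{12}
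$$
Form the point $(h_{j-1}/H_j)\sum_\nu\mu(\nu)z^\nu$, and add $\mathbb E_\mu[\text{record cost}]/H_j$ to its cost coordinate.

The program is
$$
\mathrm{LP}=\min\Big\{z_0:\ z\in\mathcal B_k,\quad \frac{z_G}{v_G}\le\frac3{\gamma T_G}\text{ for every group }G\Big\}.\tag{13}
$$

**Size.** The set $\mathcal F_0$ is described by flow equations on a tree of bounded size. Each $\psi_i$ is convex and piecewise linear with boundedly many pieces.

For $\mathcal F_j$, use the variables $\mu(\nu)$ and, for each $\nu$, a copy of the system for $\mathcal B_{j-1}$ with its right-hand sides multiplied by $\mu(\nu)$. Since all variables are bounded, this copy represents $\mu(\nu)z^\nu$ exactly, and (12) becomes linear.

Each level multiplies the size by a constant, and $k$ is bounded. Thus (13) is a linear program of size $F(\varepsilon)N$. All the sets are compact and convex. Their coordinates are $O_*(1)$, since move rates are at most $R/H_0$ and fees per move are $O_*(1)$.

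## 7. The program bounds every policy

**Lemma 6.** $\mathrm{LP}\lesssim\mathrm{OPT}$.

*Proof.* Sections 3 and 4 give an episode for $\mathcal I_2$ with value $\lesssim\mathrm{OPT}$, arbitrarily large $D$, and
$$\mathbb ES_i\le3D/(\gamma T_i).\tag{14}$$
Generate marks, and split its waits into moves.

*Arranging the episode into rounds.* Whenever a round's record is complete, suspend the episode during the slack. When the episode ends, wait until the end of the current $k$-block.

A round that ends by the time limit inserts at most $(q+1)L$ idle time. By the choice of $Q$, these insertions total $O(\varepsilon D/M)$ in expectation.

By (9) and (14), the expected number of moves is at most $D(1/\eta+3n\cdot\#\text{groups}/\gamma)$. A round that ends by the move limit uses $R$ moves and inserts at most $H_0\le QW$ time. Choose $R$ so that these insertions total at most $\varepsilon D/M$ in expectation.

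The final padding is negligible for large $D$. By Lemma 3, the value remains $\lesssim\mathrm{OPT}$, and (14) still holds.

*The inductive claim.* For a $j$-frame or $j$-block $I$, let $C(I)$ be the sum of the following costs during $I$:

- the fees of all groups;
- the mark penalties of groups of level at most $j$;
- the true penalties and fees of the bands below $j$, and also of band $j$ if $I$ is a block.

Condition on any event of positive probability that is determined before $I$ begins and on which $I$ belongs to the episode. We claim that the corresponding polytope contains a point $z$ with
$$
z_e=\frac{\mathbb E[\text{moves of }e\text{ in }I]}{|I|},\qquad
z_0\le\frac{\mathbb EC(I)}{|I|}+\frac{L^{b+1}}Q\sum_{\operatorname{level}(G)\le j}\rho_G+O_*(1/A).\tag{15}
$$

*Rounds.* Fix a partial record, and sum over all ways of reaching the next move through invisible attempts. By the key property, the next outcome has law $P_e$ given the record and the next label $e$. So the record has one of the laws allowed in $\mathcal F_0$.

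The record cost of $G$ agrees with its mark penalty outside the first $LT_G\le LH_0/Q$ time units. This gives (15).

*Blocks.* Average the points of the block's frames, and put $x_i=\mathbb ES_i/h_j$, where $S_i$ counts successes in the block. By (9), constraint (11) holds.

Let $y\le LT_i$. After the first $LT_i$ time units, source $i$ has age at most $y$ for at most $S_iy$ time. Its expected cost is therefore at least
$$h_j\psi_i(x_i)-L^{b+1}\rho_iT_i.$$
The error is admissible because $T_i\le h_j/A$. If $x_i>1/(\gamma T_i)$, lower it to that value. This preserves (11) and does not increase $\psi_i$.

*Frames with $j\ge1$.* Give each $(j-1)$-block the letter of its first level-$j$ mark, or $\varnothing$ if it has none. Let $\mu$ be the law of the resulting word. Obtain $z^\nu$ by applying the inductive claim to the next block, conditioned also on the prefix $\nu$. A letter $G$ requires a mark of $G$, so (9) gives (12).

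Consider a window that lies inside the frame. Its true and recorded mark counts agree unless some block has two marks, or a block containing an endpoint of the window has a mark. By (10), this has probability $O_*(1/A)$. The windows of $G$ lie inside the frame except during its first $LT_G\le LH_j/Q$ time units. This proves (15).

*Conclusion.* Apply the claim to each successive $k$-block, conditioned on its being started. Average the resulting points with weights proportional to the probabilities of these events. The average lies in $\mathcal B_k$, and it is feasible for (13) by (9) and (14).

The error in (15) is at most $LM/Q+O_*(1/A)=O(\varepsilon)$. Lemma 5 replaces the mark penalties by true penalties and completes the proof. ∎

## 8. Executing the program

**Lemma 7.** An optimal solution of (13) yields a tame episode for $\mathcal I_2$ with value at most $\mathrm{LP}+O(\varepsilon)$.

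*Proof.* The episode is one $k$-block. Groups are served cyclically throughout. Each band source has a *flag*, which is cleared when that source succeeds. The solution specifies the following nested procedures.

**A round.** First attempt every flagged free source until it succeeds. Then choose labels by the rule that defines the point of $\mathcal F_0$.

- For the label "wait", wait for time $\eta$.
- For a group, make attempts until one is visible.
- For a queue, repeatedly attempt a flagged member of smallest scale until an attempt is visible. If the flags run out first, wait for a length drawn from $P_e$ and count this as the move.

In the slack, make one extra move for every queue. Then wait until the round ends.

**A $j$-block with data $(z,x)$.** Run the frame procedure for $z$ in each frame. Source $i$ of band $j$ receives *requests* at times $0,1/x_i,2/x_i,\dots$ from the start of the block, or only at time $0$ if $x_i=0$.

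A request raises the flag at the first $j$-frame boundary at or after it. For a free source, use the first round boundary instead. Clear the band's flags when the block ends.

**A $j$-frame with $j\ge1$.** When the current word is $\nu$, run the block procedure for $z^\nu$. Independently *accept* each mark of a level-$j$ group $G$, with probability equal to the left side of (12) divided by the right side, where $0/0=0$. The next letter is the group of the first accepted mark, or $\varnothing$ if there is none.

*Step 1: the procedures reproduce their points.* Define the *booked cost* as the sum of the record costs, the group fees, and the amount $h_j\psi_i(x_i)$ for each band source in each of its blocks.

We claim that, from any history, the procedure for a point $z$ has expected booked cost rate at most $z_0+O_*(1/A)$. We also claim that its expected move rates, excluding slack moves, are $z_e\pm O_*(1/A)$.

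For rounds this is exact, by the key property. It passes immediately from frames to blocks.

For a frame of positive level, use the inductive hypothesis, (9), and the bound $h_{j-1}n_G/s_G=O_*(1/A)$. The expected number of accepted marks of $G$ in the next block is then
$$\mu(G\mid\nu)\pm O_*(A^{-2}).$$
By (10), the probability that the next letter is $G$ satisfies the same estimate.

The word stays in the support of $\mu$. Indeed, a group letter of probability zero is never accepted, and (12) gives $\mu(\varnothing\mid\nu)>0$ for large $A$. There are $O_*(A)$ letters, so the law of the word is within $O_*(1/A)$ of $\mu$ in total variation. All coordinates are $O_*(1)$, and the claim follows.

*Step 2: requests are answered quickly.* Let $i$ belong to queue $e$ in band $j$. Suppose it is flagged at a frame boundary in a block with data $(z,x)$. Let $\tau$ be the number of frames up to and including the first one in which $i$ succeeds or the block ends.

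Including slack moves, each frame gives the queue at least
$$H_j\big(z_e+1/H_0-O_*(1/A)\big)\ge H_j\big(z_e+1/(2H_0)\big)$$
moves in conditional expectation. Before the last of the $\tau$ frames, every such move is a real attempt of a source $i'\in e$ with $T_{i'}\le T_i$. The last frame contains at most $H_j/\eta$ moves of $e$.

Each source $i'$ succeeds at most $2+x_{i'}H_j\tau$ times in these frames. The queue has at most one minor cell at each scale, and scales are powers of two, so
$$\sum_{i'\in e,\ T_{i'}\le T_i}s_{i'}\le2\delta'T_i/\eta.$$
Optional stopping, (9) and (11) now give
$$
H_j\Big(z_e+\frac1{2H_0}\Big)\mathbb E\tau\le\frac{H_j+4\delta'T_i}{\eta}+z_eH_j\,\mathbb E\tau.
$$
Since $H_j\le T_i/A$ and $\delta'\le1/A$, we obtain $H_j\mathbb E\tau=O_*(T_i/A)$.

Thus, within expected time $O_*(T_i/A)$ after any request, either the block ends or a successful attempt that started after the request is completed. The same holds for free sources, whose delay is at most $H_0\le T_i/A$.

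*Step 3: cost of the bands.* A $j$-block contains at most $1+h_jx_i\le2h_j/(\gamma T_i)$ requests of source $i$. By Step 2, the expected time during which its latest request is unanswered is $O_*(h_j/A)$.

At all other times, its age is at most the time since its latest request. That time exceeds $y$ on a set of measure at most $h_j(1-x_iy)^+$. Its expected fees are at most $\rho_iT_i\chi(1+h_jx_i)$. Its expected cost in the block is therefore at most
$$h_j\big(\psi_i(x_i)+O_*(\rho_i/A)\big).$$

*Step 4: tameness and cost of the groups.* The bound on requests gives the tameness condition for band sources. For a group, Step 1, (9), (13) and $T_G/v_G=O_*(1)$ give
$$\sum_{i\in G}\alpha_i\mathbb ES_i\le4h_k/(\gamma T_G).$$
Under cyclic service, the members' success counts differ by at most one. Hence the episode is tame.

Every recorded mark corresponds to a distinct real mark within the recorded interval. So the record costs are at least the mark penalties. By Lemma 5, the expected true penalty of the groups exceeds the expected record costs by at most $O(\varepsilon h_k)$. Adding Step 3 and the discarded sources proves the lemma. ∎

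## 9. Proofs of the main results

### Proof of Theorem 1

Apply Lemma 7, then Lemma 4, then Lemma 2(a). Together with Lemma 6, this gives a policy with
$$\mathrm{OPT}\le J\lesssim\mathrm{LP}\lesssim\mathrm{OPT}.$$
Since $\mathrm{OPT}=\Omega(1)$, both $J$ and $\mathrm{LP}$ lie within a factor $1+O(\varepsilon)$ of $\mathrm{OPT}$. Rescale $\varepsilon$.

For explicit instances, the rounding, the two pigeonhole searches and the coefficients of (13) are computable in time $F(\varepsilon)\cdot\mathrm{poly}(\text{input length})$. So is an optimal solution. The policy stores clocks, flags, cyclic pointers and one partial record per level. It generates background points one at a time. This gives the bound per action.

**The slotted model.** After normalization, a slot has a length $s$ that is a power of two. We have $g(s)\le C_0$. This is immediate if all $T_i\ge s$. Otherwise some $r_i\ge1/s$, and then $g(s)\le r_i\mathbb E[Y_ig(Y_i)]\le C_0$. Hence $s=O(1)$, and we may assume that $s$ divides $L$.

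In Lemma 2(b), use one-slot waits and horizons that are multiples of $s$. If $s\le\eta$, all waits of our policy are already multiples of $s$. If $s>\eta$, give the wait move length $s$ instead of $\eta$. All lengths are then multiples of $s$, the unbiased rounding changes nothing, and the rest of the proof is the same. ∎

In [6], linear ages are summed at integer times. That average equals ours minus half the total weight, and it is at least the total weight. A ratio of $1+\varepsilon$ for our objective therefore gives $1+3\varepsilon/2$ for theirs.

### Proof of Proposition 2

Kobayashi, Lin and Swernofsky [12] prove that the following problem is NP-complete. The input is a list of positive integers $m_1,\dots,m_N$, written in unary, with $\sum_i1/m_i=1$. The question is whether one can choose pairwise disjoint residue classes modulo the $m_i$.

Take $Y_i=p_i=1$, $c_i=0$ and $g_i(x)=x/m_i^2$. Put $w=\sum_im_i^{-2}\le1$ and $m=\max_im_i$. The starts of the attempts of $i$ cut $[0,t]$ into gaps $X$. There are at most $t+N$ gaps over all sources.

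Using $X^2/m_i^2=2X/m_i-1+(X-m_i)^2/m_i^2$, the penalty on $[1,t+1]$ is
$$
wt+\sum_i\sum_X\frac{X^2}{2m_i^2}\ \ge\ wt+\frac{t-N}2+\sum_i\sum_X\frac{(X-m_i)^2}{2m_i^2}.
$$
If disjoint classes exist, serving each source on its class gives $\mathrm{OPT}=w+\frac12$.

Suppose they do not exist. Then every window of $m^2$ slots in $[1,t]$ meets a gap with $X\ne m_i$. Otherwise each source would follow one residue class throughout the window, and classes that are disjoint on such a window are disjoint everywhere.

A gap with $X\ne m_i$ meets at most $X+m^2\le3m^2(X-m_i)^2$ windows. Therefore
$$\mathrm{OPT}\ge w+\frac12+\frac1{6m^4}.$$
An approximation with $\varepsilon=1/(30m^4)$ distinguishes the two cases. ∎

## References

1. Y. Sun, E. Uysal-Biyikoglu, R. D. Yates, C. E. Koksal, N. B. Shroff. Update or wait: How to keep your data fresh. *IEEE Trans. Inf. Theory*, 2017. arXiv:1601.02284.
2. Y. Sun, B. Cyr. Sampling for data freshness optimization: Non-linear age functions. arXiv:1812.07241.
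3. A. M. Bedewy, Y. Sun, S. Kompella, N. B. Shroff. Optimal sampling and scheduling for timely status updates in multi-source networks. arXiv:2001.09863.
4. C. Kenyon, N. Schabanel, N. Young. Polynomial-time approximation scheme for data broadcast. *STOC*, 2000.
5. C. Kenyon, N. Schabanel. The data broadcast problem with non-uniform transmission times. *Algorithmica*, 2003.
6. I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh, E. Modiano. Scheduling policies for minimizing age of information in broadcast wireless networks. *IEEE/ACM Trans. Netw.*, 2018. arXiv:1801.01803.
7. K. Saurav, R. Vaze. Scheduling to minimize age of information with multiple sources. arXiv:2204.02953.
8. Scheduling policies for age minimization in wireless networks with mixed update sizes. arXiv:2503.23658.
9. A. Mukherjee, J. Kuri, C. Singh. Lagrange index based scheduling for minimizing age of updates from heterogeneous sources. arXiv:2604.18077.
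10. V. Tripathi, E. Modiano. A Whittle index approach to minimizing functions of age of information. arXiv:1908.10438.
11. A. Maatouk, S. Kriouile, M. Assaad, A. Ephremides. On the optimality of the Whittle's index policy for minimizing the age of information. *IEEE Trans. Wireless Commun.*, 2021.
12. Y. Kobayashi, B. Lin, J. Swernofsky. Dense pinwheel packing is strongly NP-complete. arXiv:2609.20075.
13. A. Bhalgat, A. Goel, S. Khanna. Improved approximation results for stochastic knapsack problems. *SODA*, 2011.
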